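# Three-Step Random Walks and the Inapproximability of Clustering in $\ell_p$-metrics

Claude

*Autonomous unpublished manuscript*

## Abstract

Cohen-Addad, Karthik and Lee showed that their Johnson Coverage Hypothesis (JCH) makes discrete $k$-median and $k$-means in $\ell_p$ hard to approximate below $1+(\gamma_p-1)/e$ and $1+(\gamma_p^2-1)/e$. Here $\gamma_p$ is the largest gap between edges and non-edges with which all Johnson graphs embed into $\ell_p$. They asked for a closed form for $\gamma_p$. We prove:

- $\gamma_p=3^{1/p}$ for $1\le p\le2$, and $\gamma_p=\big((3^p+3)/4\big)^{1/p}$ for $p\ge18$. The second formula follows from a sharp moment inequality for reversible Markov chains.
- For these $p$, the number $\gamma_p$ is a computational threshold for maximum coverage by balls in $\ell_p$. If the radius may be enlarged by a factor above $\gamma_p$, a polynomial time algorithm beats $1-1/e$. Below $\gamma_p$ this is NP-hard under JCH.
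- Continuous $k$-median and $k$-means in $\ell_\infty$ of dimension $O(\log n)$ are NP-hard to approximate below $1+1/e$ and $1+3/e$.

For $2<p<18$ we obtain upper and lower bounds on $\gamma_p$ that do not match.

## 1 Introduction

A hardness proof for a geometric optimization problem usually starts from a combinatorial gap instance and places it in a normed space. The final factor depends on both the gap and the quality of the placement. This paper studies how good the placement can be for covering and clustering problems.

**Clustering in $\ell_p$-metrics.** The $k$-median and $k$-means problems ask for $k$ centers that minimize the sum of distances, or of squared distances, from the input points to their nearest centers. In the discrete case the centers come from a given list. In the continuous case they are arbitrary.

In general metrics, Feige's $(1-1/e)$-hardness of Max $k$-Coverage [Fei98] yields the discrete hardness factors $1+2/e$ and $1+8/e$ [GK99]. The reduction puts an element at distance 1 from the sets containing it and at distance 3 from the others. A matching algorithm for $k$-median was recently announced [OAI26].

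Euclidean instances are easier. The best published ratios we know are $1.71955$ for $k$-median and $11/3+\varepsilon$ for $k$-means [BGH+26b]; see also [ACC+26]. On the hardness side, Cohen-Addad, Karthik and Lee [CKL22], building on [CK19], start from set systems inside a Johnson graph. Their reduction replaces the distance 3 by the gap number $\gamma_p$.

**Technical Barriers.** They proved $\gamma_1=3$ and $\gamma_2\ge\sqrt3$. Their only upper bound was $\gamma_p\le3$, from the triangle inequality. Their embedding for large $p$ has gap $3/q^{1/p}$, which deteriorates with the size $q$ of the ground set. This left room for better embeddings, and for better hosts than Johnson graphs.

<p align="center"><i>How large a gap in $\ell_p$ is compatible with the $(1-1/e)$-hardness of coverage?</i></p>

### 1.1 Our Results

We answer this question for $p\in[1,2]\cup[18,\infty)$, with JCH assumed for the hardness direction. We do not prove JCH, and we do not determine the approximability of $k$-median or $k$-means themselves.

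| $p$ | $\gamma_p$ | Discrete $k$-median | Discrete $k$-means |
|---|---|---|---|
| $1$ | $3$ [CKL22] | 1.73 [CKL22] | 3.94 [CKL22] |
| $2$ | exactly $\sqrt3$ | 1.269 [CKL22] | 1.73 [CKL22] |
| $4$ | between 2.14 and 2.28 | 1.41 | 2.31 |
| $18$ | $2.777\ldots$ | 1.65 | 3.47 |

*Table 1: Gap numbers and the hardness factors they give under JCH.*

#### 1.1.1 The Gap Number of Johnson Graphs

**Theorem 1.1.** *We have*
$$\gamma_p=3^{1/p}\quad(1\le p\le2),\qquad\qquad \gamma_p=\Big(\frac{3^p+3}{4}\Big)^{1/p}\quad(p\ge18).$$
*For $2<p<18$ we have $\big((3^p+3)/4\big)^{1/p}\le\gamma_p\le3^{1-1/p}$.*

Open Problem 5.3 of [CKL22] asks whether $\gamma_2\ge2$, and the answer is no. Their Open Problem 5.4 asks for a closed form, which the theorem gives outside the interval $(2,18)$.

The upper bounds compare three steps of a random walk with one step. This is Ball's notion of Markov type [Bal92], which Linial, Magen and Naor [LMN02] used to rule out embeddings of graphs of large girth. The case $p\le2$ is a direct application of Ball's idea.

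For $p>2$, Naor, Peres, Schramm and Sheffield [NPSS06] found the Markov type constant of $L_p$ up to a constant factor. That is too coarse here, since the whole range of $\gamma_p$ is $[1,3]$. Our main technical result, Theorem 3.1, shows that the simple random walk on $\mathbb Z$ is exactly extremal for three steps when $p\ge18$.

#### 1.1.2 A Threshold for Coverage by Balls

In *$\lambda$-Ball Coverage* we are given points, candidate centers, a radius $r$ and an integer $k$. Let $\mathsf{OPT}$ be the largest number of points within distance $r$ of $k$ candidates. An algorithm chooses $k$ candidates and is credited with the points within distance $\lambda r$ of them. The greedy algorithm achieves $(1-1/e)\mathsf{OPT}$ already for $\lambda=1$.

**Theorem 1.2.** *Fix $p\in[1,2]\cup[18,\infty)$ and $\lambda\ge1$, and consider $\lambda$-Ball Coverage in $\ell_p$ of arbitrary dimension.*

- *If $\lambda>\gamma_p$, a randomized polynomial time algorithm achieves $(1-1/e+\delta)\mathsf{OPT}$ in expectation, where $\delta=10^{-6}\big(1-(\gamma_p/\lambda)^p\big)^2$.*
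- *If $\lambda<\gamma_p$ and JCH holds, achieving $(1-1/e+\varepsilon)\mathsf{OPT}$ is NP-hard for every $\varepsilon>0$.*

In particular, on set systems that embed with a fixed gap above $\gamma_p$, Max $k$-Coverage can be approximated better than $1-1/e$. In this sense no family of graphs is a better host for $(1-1/e)$-hard instances than the Johnson graphs.

#### 1.1.3 Continuous Clustering in $\ell_\infty$

In $\ell_\infty$ of polynomial dimension, continuous $k$-median and $k$-means are hard below 2 and 4 [CKL21]. Open Problem 5.5 of [CKL22] asks about dimension $O(\log n)$, for which they had no hardness result.

**Theorem 1.3.** *For every $\varepsilon>0$, continuous $k$-median and $k$-means on $n$ points of $\ell_\infty^{O(\log n)}$ are NP-hard to approximate within $1+1/e-\varepsilon$ and $1+3/e-\varepsilon$, respectively.*

### 1.2 Organization of the Paper

Section 2 fixes notation. Section 3 proves the moment inequality and Theorem 1.1. Sections 4 and 5 prove Theorems 1.2 and 1.3. Section 6 lists open problems.

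## 2 Preliminaries

**Gap numbers.** A map $\tau$ from the vertices of a bipartite graph to a finite-dimensional $\ell_p$ space *realizes gap $\lambda$* if, for some $\beta>0$, all edges have length $\beta$ and all non-adjacent vertices on opposite sides are at distance at least $\lambda\beta$. Let $g_p(G)$ be the supremum of the gaps realized by $G$. We impose no bound on the dimension; [CKL22] note that their results need none.

The Johnson graph $J(q,t)$ joins each $t$-subset of $[q]$ to its subsets of size $t-1$. We set $\gamma_p=\inf_{q\ge t\ge2}g_p(J(q,t))$.

**Johnson Coverage Hypothesis.** JCH asserts that for each $\varepsilon>0$ there is a $t$ for which the following is NP-hard. Given $E\subseteq\binom{[n]}t$ and $k$, distinguish between:

- **Completeness:** There are $k$ sets of size $t-1$ such that each member of $E$ contains one of them.
- **Soundness:** For any $k$ sets of size $t-1$, at most $(1-1/e+\varepsilon)|E|$ members of $E$ contain one of them.

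By [CKL22, Section 3.3], JCH implies that discrete $k$-median and $k$-means in $\ell_p^{O(\log n)}$ are NP-hard to approximate below $1+(\gamma_p-1)/e$ and $1+(\gamma_p^2-1)/e$. Together with Theorem 1.1, this gives Table 1.

**The three-step constant.** Let $X_0,X_1,X_2,X_3$ be a stationary reversible Markov chain on a finite set. Let $\xi$ be a real function on pairs of states with $\xi(u,v)=-\xi(v,u)$. Write
$$a=\xi(X_0,X_1),\qquad b=\xi(X_1,X_2),\qquad c=\xi(X_2,X_3).$$
Let $K_p$ be the least constant such that $\mathbb E|a+b+c|^p\le K_p\,\mathbb E|b|^p$ for all such chains and all $\xi$. For a map $\tau$ from the states to $\ell_p$, summing over coordinates gives
$$\mathbb E\|\tau(X_3)-\tau(X_0)\|_p^p\le K_p\,\mathbb E\|\tau(X_1)-\tau(X_0)\|_p^p.\tag{1}$$
We repeatedly use that, given $(X_1,X_2)$, the states $X_0$ and $X_3$ are independent steps of the chain from $X_1$ and $X_2$.

## 3 The Gap Number of Johnson Graphs

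In this section we bound $K_p$ and then match the bound with embeddings.

**Theorem 3.1.** *We have $K_p\le3$ for $1\le p\le2$, and $K_p\le3^{p-1}$ for $p\ge2$. For $p\ge18$ we have $K_p\le(3^p+3)/4$.*

The last value is the $p$-th absolute moment of a sum of three independent random signs.

### 3.1 Two Inequalities for Reversible Chains

The first inequality is Ball's, stated for antisymmetric functions.

**Lemma 3.2.** $K_2\le3$.

*Proof.* Let $h(u)=\mathbb E[b\mid X_1=u]$. By reversibility, $\mathbb E[b\mid X_2=u]=-h(u)$. Given $(X_1,X_2)$, the variables $a$ and $c$ are independent with means $-h(X_1)$ and $h(X_2)$. Hence
$$\mathbb E[ab]=\mathbb E[bc]=-\mathbb E h^2,\qquad \mathbb E[ac]=-\mathbb E[h(X_1)h(X_2)]\le\mathbb E h^2.$$
The cross terms of $\mathbb E(a+b+c)^2$ therefore have nonpositive sum. ∎

Fix $p$, and define
$$M=\frac{|a|^p+|b|^p+|c|^p}{3},\qquad G=|abc|^{p/3}.$$
Note that $M\ge G$. Let $I$ be the indicator that $a,b,c$ are all positive or all negative.

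A simple random walk has $I=1$ with probability $1/4$. The next lemma says that no reversible chain does better once paths are weighted by $G$, and that unequal step lengths incur a loss.

**Lemma 3.3.** $\displaystyle\mathbb E\Big[GI+\frac5{36}(M-G)\Big]\le\frac14\,\mathbb E|b|^p.$

*Proof.* Write $u=X_1$, $v=X_2$, $\beta=|b|^{p/3}$, $s=\operatorname{sgn}b$ and $\mu=\mathbb E\beta^3$. Outcomes with $b=0$ contribute nothing to expectations weighted by $\beta$. For a state $x$, define
$$m^\pm(x)=\mathbb E[\beta\,\mathbf 1_{s=\pm1}\mid X_1=x],\qquad m=m^++m^-,\qquad d=m^+-m^-.$$
By reversibility, conditioning on $X_2=x$ instead exchanges $m^+$ and $m^-$.

Given $(u,v)$ with $b\ne0$, the means of $|a|^{p/3}\mathbf 1_{\operatorname{sgn}a=s}$ and $|c|^{p/3}\mathbf 1_{\operatorname{sgn}c=s}$ are
$$g=\frac{m(u)-s\,d(u)}2,\qquad g'=\frac{m(v)+s\,d(v)}2.$$
Thus $\mathbb E[GI]=\mathbb E[\beta gg']$. Conditioning on $u$, respectively on $v$, gives
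$$\mathbb E[\beta g^2]=\mathbb E[\beta g'^2]=\mathbb E\big[m^+(m^-)^2+m^-(m^+)^2\big]=\tfrac14\mathbb E[m^3-md^2].$$
Set
$$D=\mu-\mathbb E m^3,\qquad D'=\tfrac14\mathbb E[md^2]+\tfrac12\mathbb E[\beta(g-g')^2].$$
Since $2gg'=g^2+g'^2-(g-g')^2$, we obtain
$$\mathbb E[GI]=\frac\mu4-\frac D4-D'.\tag{2}$$
In the same way, $\mathbb EG=\mathbb E[\beta\, m(u)m(v)]=\mathbb Em^3-Y$, where $Y=\frac12\mathbb E[\beta(m(u)-m(v))^2]$. Hence
$$\mathbb E[M-G]=D+Y.\tag{3}$$

We bound $Y$ in two ways. First,
$$\mathbb E[\beta(\beta-m(u))^2]\le\mathbb E\big[(\beta+2m(u))(\beta-m(u))^2\big]=\mathbb E\big[\beta^3-3\beta m(u)^2+2m(u)^3\big]=D.$$
The same holds for $v$, so $Y\le2D$.

Second, $m(u)-m(v)=2(g-g')+s\,d(u)+s\,d(v)$. By Cauchy–Schwarz,
$$Y\le\tfrac32\big(4\,\mathbb E[\beta(g-g')^2]+2\,\mathbb E[md^2]\big)=12D'.$$
Therefore
$$\frac D4+D'=\frac{5D}{36}+\frac D9+D'\ge\frac{5D}{36}+\frac Y{18}+\frac Y{12}=\frac5{36}(D+Y).$$
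The lemma follows from (2) and (3). ∎

### 3.2 A Pointwise Inequality

We now dominate $|a+b+c|^p$ by the two quantities just bounded. Let $\varphi(x)=\operatorname{sgn}(x)|x|^{p/2}$.

**Lemma 3.4.** *For $p\ge18$ and all real $a,b,c$,*
$$|a+b+c|^p\le\big(\varphi(a)+\varphi(b)+\varphi(c)\big)^2+(3^p-9)\Big[GI+\frac5{36}(M-G)\Big].$$

*Proof.* Both sides are invariant under permuting the variables and under negating all three.

**Case $I=1$.** Assume $a,b,c>0$. Let $M_r$ be the power mean of order $r$ of $a^p,b^p,c^p$. Thus $M_1=M$, $M_0=G$ and $(a+b+c)^p=3^pM_{1/p}$.

Schur's inequality states that for $x,y,z\ge0$,
$$x^3+y^3+z^3+3xyz\ge xy(x+y)+yz(y+z)+zx(z+x).$$
Expanding $(x+y+z)^3$ and applying it gives
$$\Big(\frac{x+y+z}3\Big)^3\le\frac49\cdot\frac{x^3+y^3+z^3}3+\frac59\,xyz.$$
The right side of Schur's inequality is at least $2\big((xy)^{3/2}+(yz)^{3/2}+(zx)^{3/2}\big)$. Renaming $x^{3/2},y^{3/2},z^{3/2}$ as $x,y,z$, we also get
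$$\Big(\frac{x+y+z}3\Big)^2\le\frac23\cdot\frac{x^2+y^2+z^2}3+\frac13(xyz)^{2/3}.$$
For $0<r\le1$, these imply $M_{r/3}^r\le\frac49M_r^r+\frac59G^r$ and $M_{r/2}^r\le\frac23M_r^r+\frac13G^r$. Since $x\mapsto x^{1/r}$ is convex,
$$M_{r/3}-G\le\tfrac49(M_r-G),\qquad M_{r/2}-G\le\tfrac23(M_r-G).$$
Applying the first bound twice and the second once,
$$M_{1/p}-G\le M_{1/18}-G\le\tfrac{32}{243}(M-G)\le\tfrac5{36}(M-G).$$
So $(a+b+c)^p\le3^p\big[G+\frac5{36}(M-G)\big]$. By the AM–GM inequality,
$$\big(\varphi(a)+\varphi(b)+\varphi(c)\big)^2\ge3M+6G\ge9\big[G+\tfrac5{36}(M-G)\big].$$
These two bounds prove the claim in this case.

**Case $I=0$.** We may write $(a,b,c)=(x,y,-z)$ with $x,y,z\ge0$. By homogeneity, assume $\max(x,y,z)=1$. Put $\Delta=1-\min(x,y,z)$ and $Q=\varphi(x)+\varphi(y)-\varphi(z)$. Then
$$\varphi(x+y-z)-Q=\int_0^{x-z}\!\!\int_0^{y-z}\varphi''(z+s+t)\,dt\,ds.$$
The argument of $\varphi''$ lies in $[-1,2]$, so this difference has absolute value at most $(p/2)^2\,2^{p/2-2}\Delta^2$. Also $|\varphi(x+y-z)|+|Q|\le2^{p/2+1}$. Multiplying,
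$$|x+y-z|^p-Q^2\le p^22^{p-3}\Delta^2.$$
Let $x_1,x_2,x_3$ be $x^{p/3},y^{p/3},z^{p/3}$. Their sum is at least 1, and the largest exceeds the smallest by at least $\Delta$. Hence
$$M-G=\frac{x_1+x_2+x_3}{6}\sum_{i<j}(x_i-x_j)^2\ge\frac{\Delta^2}4.$$
It remains to check that $p^22^{p-1}\le\frac5{36}(3^p-9)$. At $p=18$ the left side is below $4.3\cdot10^7$ and the right side is above $5.3\cdot10^7$. The inequality persists for larger $p$ because $2/p+\ln2<\ln3$. ∎

*Proof of Theorem 3.1.* Fix a chain. Consider the linear operator that antisymmetrizes a function $\xi$ on pairs and then forms $a+b+c$. Its domain carries the law of $(X_0,X_1)$, and its range carries the law of the path. Antisymmetrization is a contraction on every $L_p$. So the operator has norm at most 3 on $L_1$ and $L_\infty$, and at most $\sqrt3$ on $L_2$ by Lemma 3.2. These bounds also hold for complex scalars. The Riesz–Thorin theorem gives the first two claims.

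For $p\ge18$, take expectations in Lemma 3.4. Apply Lemma 3.2 to the antisymmetric function $\varphi\circ\xi$, and Lemma 3.3 to $\xi$. This gives
$$\mathbb E|a+b+c|^p\le\Big(3+\frac{3^p-9}4\Big)\mathbb E|b|^p=\frac{3^p+3}4\,\mathbb E|b|^p.\qquad∎$$

### 3.3 Matching Embeddings

*Proof of Theorem 1.1.*

**Upper bound.** Let $\tau$ realize gap $\lambda$ for $J(2t,t)$, with edges of length 1. Run the stationary simple random walk for three steps. By reversibility we may assume that it starts at a $t$-set $T$. It deletes an element $x$, adds an element $y$, and deletes an element $x'$.

The final set is contained in $T$ only if $y=x$ or $x'=y$. This has probability at most $2/t$. So (1) gives $(1-2/t)\lambda^p\le K_p$. Letting $t\to\infty$ yields $\gamma_p^p\le K_p$, and Theorem 3.1 applies.

**Lower bound.** Adjacent sets have symmetric difference of size 1. Non-adjacent sets on opposite sides have symmetric difference of size at least 3. Indicator vectors therefore realize gap $3^{1/p}$.

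For $p>2$, use one coordinate for each $\sigma\in\{\pm1\}^q$, and set
$$\tau(S)_\sigma=2^{-q/p}\sum_{i\in S}\sigma_i.\tag{4}$$
If $|S\triangle T|=m$, then $\|\tau(S)-\tau(T)\|_p^p=\mathbb E|\sigma_1+\dots+\sigma_m|^p$. This is nondecreasing in $m$ by Jensen's inequality. It equals 1 for $m=1$ and $(3^p+3)/4$ for $m=3$. ∎

The proof also shows that $K_p=\gamma_p^p$ for $p\in[1,2]\cup[18,\infty)$.

## 4 A Threshold for Coverage by Balls

### 4.1 Beating $1-1/e$

The following theorem holds for every $p\ge1$. It implies the first part of Theorem 1.2.

**Theorem 4.1.** *Fix $p$ and $\lambda\ge1$ with $\rho:=1-K_p/\lambda^p>0$. There is a randomized polynomial time algorithm for $\lambda$-Ball Coverage in $\ell_p$ with expected value at least $(1-1/e+10^{-6}\rho^2)\mathsf{OPT}$.*

By (1), a three-step walk on the support of a fractional solution often ends near its starting point. We use this to correlate the centers near a point negatively. The idea of lowering the fractional values around a sampled center comes from the iterative rounding of Byrka et al. [BGH+26a]. Here the amounts are set by the random walk, and two main rounds suffice.

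*Proof.* Scale so that $r=1$. For a point $j$, let $F_j\subseteq N_j$ be the sets of candidates within distance 1 and $\lambda$ of $j$. By linear programming, find $y\ge0$ with $\sum_iy_i=k$ that maximizes
$$V=\sum_js_j,\qquad s_j=\min\{1,y(F_j)\}.$$
Then $V\ge\mathsf{OPT}$. Put $t_j=y(N_j)$, $\varepsilon=\rho/288$ and $\delta_0=\rho^2/41472$. If $k$ is below a constant depending on $\rho$, we solve the problem by enumeration. So assume that $k$ is large and $V>0$.

**Reduction to critical points.** Let $J$ be the set of points with $s_j\ge1/2$ and $t_j\le3/2$. Sampling $k$ centers independently from $y/k$ covers $j$ with probability at least $1-e^{-t_j}$. This is always at least $(1-1/e)s_j$. For $j\notin J$ it is at least $(1-1/e+1/8)s_j$.

Hence independent sampling achieves $(1-1/e+\delta_0/16)V$, which suffices, unless
$$\sum_{j\in J}s_j\ge(1-\delta_0/2)V.\tag{5}$$
From now on we assume (5) and count only the points of $J$.

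**The random walk.** Join each $j\in J$ to each $i\in F_j$ by an edge of weight $y_i$. Let $n_i=|\{j\in J:i\in F_j\}|$. If $n_i>0$, define
$$w_{iz}=\frac1{n_i}\sum_{j\in J:\ i,z\in F_j}\frac1{y(F_j)}.$$
If $n_i=0$, put $w_{iz}=0$. Then $0\le w_{iz}\le2$ and $\sum_zy_zw_{iz}\le1$. The weighted random walk moves from $i$ to $z$ in two steps with probability $y_zw_{iz}$.

All edges have length at most 1. By (1) and Markov's inequality, three stationary steps end within distance $\lambda$ of the start with probability at least $\rho$. By reversibility, this remains true when we condition on starting in $J$. Therefore
$$\sum_{j\in J}R_j\ge\rho\sum_{j\in J}y(F_j)\ge\rho\sum_{j\in J}s_j,\qquad\text{where } R_j=\sum_{i\in F_j}\sum_{z\in N_j}y_iy_zw_{iz}.\tag{6}$$

**Construction.** Let $L_z=\sum_iy_iw_{iz}$ and $B=\{z:L_z>\sqrt k\}$. Since $\sum_zy_zL_z\le k$, we have $y(B)\le\sqrt k$.

A *Poisson sample with intensity $x$* contains each candidate $i$ an independent Poisson number of times, with mean $x_i$. We draw three samples.

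1. Draw $Z_1$ with intensity $y/2$. Put $T_i=\sum_{z\in Z_1\setminus B}w_{iz}$, counted with multiplicity, and $W_i=e^{-\varepsilon T_i}/\mathbb Ee^{-\varepsilon T_i}$.
2. Given $Z_1$, draw $Z_2$ with intensity $(y_iW_i/2)_i$.
3. Independently, draw $Z_3$ with intensity $y$ restricted to $B$.

If there are more than $k$ samples in total, we keep a uniformly random $k$ of them.

The normalizing constant is explicit:
$$\mathbb Ee^{-\varepsilon T_i}=\exp\Big(-\tfrac12\sum_{z\notin B}y_z(1-e^{-\varepsilon w_{iz}})\Big)\ge e^{-\varepsilon/2}.\tag{7}$$
In particular, $W_i$ is a $2\varepsilon$-Lipschitz function of $T_i\ge0$.

**Coverage.** Fix $j\in J$, and condition on $Z_1\cap N_j=\emptyset$. Outside $N_j$ the law of $Z_1$ is unchanged. By (7), the conditional mean of $W_i$ is
$$\exp\Big(\tfrac12\sum_{z\in N_j\setminus B}y_z(1-e^{-\varepsilon w_{iz}})\Big)\ge1+\frac\varepsilon4\sum_{z\in N_j\setminus B}y_zw_{iz}.$$
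The conditional variance of $T_i$ is at most $\frac12\sum_zy_zw_{iz}^2\le1$. So that of $W_i$ is at most $4\varepsilon^2$.

Let $\Lambda=\frac12\sum_{i\in N_j}y_iW_i$. The terms of $R_j$ with $z\in B$ sum to at most $3y(N_j\cap B)$. Under the conditioning we therefore have
$$\mathbb E\Lambda\ge\frac{t_j}2+\frac\varepsilon8\big(R_j-3y(N_j\cap B)\big),\qquad\operatorname{Var}\Lambda\le\varepsilon^2t_j^2.$$
Since $\Lambda\ge0$, Taylor's theorem gives $\mathbb Ee^{-\Lambda}\le e^{-\mathbb E\Lambda}+\frac12\operatorname{Var}\Lambda$. The probability that all three samples miss $N_j$ is thus
$$e^{-t_j/2-y(N_j\cap B)}\;\mathbb E\big[e^{-\Lambda}\mid Z_1\cap N_j=\emptyset\big]\le e^{-t_j-\varepsilon R_j/8}+\varepsilon^2.$$
Now use $t_j,R_j\le3/2$ and $s_j\ge1/2$. Before any samples are discarded, $j$ is covered with probability at least
$$(1-1/e)s_j+\frac{\varepsilon R_j}{72}-2\varepsilon^2s_j.$$
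We have $\varepsilon\rho/72-2\varepsilon^2=\delta_0$. By (5) and (6), the expected number of covered points of $J$ is at least $(1-1/e+\delta_0/2)V$.

**Number of centers.** Let $X$ be the total number of samples. Since $\mathbb EW_i=1$, we have $\mathbb EX\le k+\sqrt k$.

Let $H=\frac12\sum_iy_iW_i$. Adding $z$ to $Z_1$ changes $H$ by at most $\varepsilon L_z$, and does not change it if $z\in B$. The Poincaré inequality for Poisson samples [LP17] bounds a variance by the intensity-weighted sum of the mean squared changes. Thus
$$\operatorname{Var}H\le\sum_{z\notin B}y_zL_z^2\le k^{3/2}.$$
Also $\operatorname{Var}|Z_2|=k/2+\operatorname{Var}H$, while $|Z_1|$ and $|Z_3|$ have variance at most $k$. Hence $\mathbb E(X-k)_+=O(k^{3/4})$.

When $X>k$, a covered point stays covered with probability at least $k/X$. Since $|J|\le2V$, the expected loss from discarding is $O(k^{-1/4})V$. For large $k$ this is at most $\delta_0V/4$, which completes the proof. ∎

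### 4.2 Hardness Below the Threshold

*Proof of the second part of Theorem 1.2.* Take a JCH instance $E\subseteq\binom{[n]}t$ with soundness $1-1/e+\varepsilon/2$. The points are the members of $E$, and the candidates are all sets of size $t-1$.

For $p\le2$, embed them by indicator vectors. For $p\ge18$, use (4) without normalization, with $\sigma$ ranging over a $2t$-wise independent family of size $n^{O(t)}$ [ABI86]. Every symmetric difference has size at most $2t$, so the gap is still $\gamma_p$.

Choose a rational $r$ that is at least the edge length and so close to it that $\lambda r$ is below every non-edge distance. Balls of radius $r$ and of radius $\lambda r$ around a candidate then contain exactly the members of $E$ that it covers. An algorithm achieving $(1-1/e+\varepsilon)\mathsf{OPT}$ would distinguish the two cases of JCH. ∎

## 5 Inapproximability of Continuous Clustering in $\ell_\infty$

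We start from Feige's theorem in its bounded-degree form.

**Theorem 5.1** ([Fei98]). *For each $\varepsilon>0$ there are constants $r\ge2$ and $L$ with the following property. Let $(U,\mathcal S)$ be a set system whose sets have size at most $L$ and whose elements each lie in between 1 and $r$ sets. Given $k\le|U|$, it is NP-hard to distinguish between:*

- ***Completeness:** Some $k$ sets cover $U$.*
- ***Soundness:** Any $k$ sets cover at most $(1-1/e+\varepsilon)|U|$ elements.*

A center in $\ell_\infty$ can serve any group of pairwise close points, whether or not the group comes from a set. We blow up the instance so that every large group of this kind does come from a set. The degrees stay bounded, which keeps the dimension logarithmic.

*Proof of Theorem 1.3.*

**Construction.** Let $N=\lceil r^2L/\varepsilon\rceil$. Define a bipartite graph $\Gamma$ with *points* $U\times[N]^r$ and *copies* $\mathcal S\times[N]$. If $S_1,S_2,\dots$ are the sets containing $e$, join the point $(e,x)$ to each copy $(S_i,x_i)$. There are $n=|U|N^r$ points, and $\Gamma$ has bounded degree.

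Color the points greedily with $O(1)$ colors, so that distinct points within graph distance 4 get different colors. Give the points distinct names of $\lceil\log_2n\rceil$ bits. For each color, bit position and bit value, let $R$ be the set of points with that color and that bit. Introduce the Fréchet-type coordinate
$$\tau(v)_R=\min\{4,\operatorname{dist}_\Gamma(v,R)\}$$
for every vertex $v$ of $\Gamma$. There are $O(\log n)$ coordinates, each 1-Lipschitz on $\Gamma$. The clustering instance consists of the images of the points, with $kN$ centers.

**Structural Observations.** We claim that distinct points $u,v$ satisfy
$$\|\tau(u)-\tau(v)\|_\infty=\min\{4,\operatorname{dist}_\Gamma(u,v)\}\in\{2,4\}.\tag{8}$$
The upper bound is immediate. For the lower bound, note that at most one point $w$ with the color of $u$ lies within distance 2 of $v$. Choose $R\ni u$, using a bit that excludes $w$ if $w$ exists and differs from $u$. This coordinate attains the claimed distance.

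Next, let $\mathcal F$ be a family of points, any two of which have a common neighbor. We claim that either all of $\mathcal F$ has a common neighbor, or
$$|\mathcal F|\le r^2LN^{r-2}.\tag{9}$$
This is the usual argument for intersecting families. Suppose there is no common neighbor, and fix $u\in\mathcal F$. For each neighbor $x$ of $u$, choose $u_x\in\mathcal F$ not adjacent to $x$. Every member of $\mathcal F$ is adjacent to some such $x$ and to a neighbor $x'\ne x$ of $u_x$. There are at most $r^2$ such pairs $(x,x')$. Each pair has at most $LN^{r-2}$ common neighbors, which proves (9).

**Completeness.** Place centers at the images of all $N$ copies of the $k$ covering sets. Every point is within distance 1 of a center. Both objectives are at most $n$.

**Soundness.** Consider any $kN$ centers. By (8), each center has at most one point at distance less than 1. This accounts for at most $kN\le\varepsilon n$ points.

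Again by (8), the points at distance less than 2 from a given center pairwise have common neighbors. If they all share a neighbor, mark one such copy. Otherwise (9) applies. Centers of the second kind account for at most $kN\cdot r^2LN^{r-2}\le\varepsilon n$ points.

Let $y_S$ be the fraction of copies of $S$ that are marked, so that $\sum_Sy_S\le k$. The fraction of points with a marked neighbor is
$$\frac1{|U|}\sum_{e\in U}\Big(1-\prod_{S\ni e}(1-y_S)\Big).$$
By pipage rounding [AS04], some $k$ sets cover at least this fraction of $U$. So it is at most $1-1/e+\varepsilon$.

Thus at least $(1/e-2\varepsilon)n$ points are at distance at least 2 from every center. For $z\in\{1,2\}$, the sum of the $z$-th powers of the distances is at least
$$\big(1-\varepsilon+(2^z-1)(1/e-2\varepsilon)\big)n.$$
Rescaling $\varepsilon$ proves the theorem. ∎

**Remark 5.2.** In dimension $O(\log n)$, grids at dyadic scales around the input points give polynomially many candidate centers and lose only a factor $1+\varepsilon$. The algorithm announced in [OAI26] then approximates continuous $k$-median within $1+2/e+\varepsilon$. So the hardness factor 2 of [CKL21] cannot hold in this dimension, unless $\mathsf P=\mathsf{NP}$.

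## 6 Open Problems

The restriction $p\ge18$ enters only through Lemma 3.4. That lemma fails for $p$ slightly above 2, as $(a,b,c)=(1,1,0)$ shows. A further idea is needed to cover the whole range.

**Open Problem 6.1.** *Is $K_p=(3^p+3)/4$ for all $p\ge2$?*

Theorem 1.2 limits reductions that keep the coverage gap $1-1/e$. A reduction might instead accept a weaker coverage gap in exchange for a larger geometric one.

**Open Problem 6.2.** *Can discrete $k$-median in $\ell_p$ be approximated within $1+(\gamma_p-1)/e+\varepsilon$? Can discrete Euclidean $k$-means be approximated within $1+2/e+\varepsilon$?*
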